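\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gd}{\mathbin{\text{\rotatebox[origin=c]{-90}{$\geqslant$}}}}
\newcommand{\NE}{\text{\normalfont\scshape ne}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\BSML}{\mathrm{BSML}}
\newcommand{\BO}{\mathrm{BSML}^{\oslash}}
\newcommand{\BG}{\mathrm{BSML}^{\gd}}
\newcommand{\Di}{\Diamond}
\newcommand{\anti}{\vDash^{-}}
\newcommand{\peq}{\dashv\vdash}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\rl}{\;/\;}
\newcommand{\rr}{\;/\!/\;}
\renewcommand{\phi}{\varphi}

\title{Sharp Completeness Theorems for State-based Modal Logics}
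\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bilateral state-based modal logic (BSML) and its extensions with the emptiness operator and with the global disjunction are known to be expressively complete and to have complete natural deduction systems. The known proofs produce formulas and derivations of nonelementary size. We determine the cost of all six translations between these logics and classical modal logic: it is exponential in four cases, factorial in one, and doubly exponential in one. We show that in each of the three deduction systems, formulas of exponential size are sufficient and necessary, and that the shortest derivations for BSML have worst-case size $2^{\Theta(n)}$. We also determine the complexity of entailment and extend completeness to other normal modal logics.
\end{abstract}

\section{Introduction}

This paper concerns the size of definitions and derivations in \emph{bilateral state-based modal logic} ($\BSML$). Aloni \cite{aloni} designed this logic to explain \emph{free choice} inferences, such as the step from ``You may take an apple or a pear'' to ``You may take an apple''. Its formulas are evaluated at sets of worlds, called \emph{states} or \emph{teams}, and it has an atom $\NE$ which says that the state is nonempty. Free choice then takes the form
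\[
\Di((p\land\NE)\lor(q\land\NE))\vDash\Di p\land\Di q.
\]

Building on \cite{yv}, Aloni, Anttila, and Yang \cite{aay} studied $\BSML$ together with its extensions $\BO$, by the \emph{emptiness operator} $\oslash$, and $\BG$, by the \emph{global disjunction} $\gd$. They proved two kinds of completeness theorem. First, $\BG$ defines all state properties invariant under bounded bisimulation, and $\BO$ defines exactly the union-closed ones among them. Second, each of the three logics has a complete natural deduction system. Anttila and Knudstorp \cite{ak} later showed that $\BSML$ defines exactly those of the properties that are convex and union closed, and Anttila \cite{anttila} characterized the pairs of properties defined by a formula and its negation. Classical modal logic $\ML$ defines the flat properties, so in expressive power
\[
\ML<\BSML<\BO<\BG.
\]

The completeness proofs in \cite{aay} list all bisimulation types of a given modal depth. The resulting formulas and derivations grow like a tower of exponentials whose height is that depth. We replace these nonelementary bounds as follows.

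In the first part of the paper we treat expressive completeness. Let $L'<L$ be two logics in the chain. The \emph{cost} of translating $L$ into $L'$ is the least function $f$ such that every $L$-formula of size at most $n$ with the closure properties of $L'$ has an $L'$-equivalent of size at most $f(n)$.

\begin{theorem}[Expressive completeness with optimal cost]\label{thm:A}
The costs are:
\[
\begin{array}{l|ccc}
 &\text{into }\ML&\text{into }\BSML&\text{into }\BO\\
 &\text{(flat)}&\text{(convex, union closed)}&\text{(union closed)}\\ \hline
\text{from }\BSML\rule{0pt}{2.8ex}&2^{\Theta(n)}&&\\
\text{from }\BO&2^{\Theta(n)}&2^{\Theta(n\log n)}&\\
\text{from }\BG&2^{\Theta(n)}&2^{2^{\Theta(n)}}&2^{\Theta(n)}
\end{array}
\]
\end{theorem}

In the second part we treat the three deduction systems of \cite{aay}, with no change to their rules.

\begin{theorem}[Completeness with bounds]\label{thm:B}\
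\begin{enumerate}
\item[(i)] If $\phi\vDash\psi$ and $|\phi|+|\psi|\le n$, then $\phi\vdash\psi$ has a derivation in which every formula has size $2^{O(n)}$. Its total size is $2^{O(n)}$ for $\BSML$, $2^{O(n\log n)}$ for $\BO$, and $2^{2^{O(n)}}$ for $\BG$.
\item[(ii)] In each of the three systems there are valid entailments of size $O(n)$ every derivation of which contains a formula of size $2^{\Omega(n)}$.
\end{enumerate}
\end{theorem}

Thus the bound on formulas is optimal for all three systems, and the bound on total size is optimal for $\BSML$. We do not determine the total size for the two extensions. For $\BG$ we show that a lower bound beyond $2^{O(n)}$ would give superpolynomial lower bounds for Frege proofs, while an exponential upper bound would give $\mathrm{NEXPTIME}=\mathrm{coNEXPTIME}$.

The proofs have two further consequences. Entailment is PSPACE-complete for $\BSML$ and $\BO$, and coNEXPTIME-complete for $\BG$. For the propositional fragment of $\BSML$ it is coNP-complete, which answers a question of Anttila, Kontinen, and Yang \cite{aky}. Moreover, the three systems remain complete when the basic modal logic $\mathbf K$ is replaced by any Kripke complete normal modal logic.

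Several of our tools have precedents. Normal forms made of one universal and several existential conditions are familiar from modal team logic \cite{kmsv,luck}. Resolutions come from inquisitive logic \cite{ciardelli}, and the flattening of $\NE$ is used in \cite{anttila,aky}. Our procedure for evaluating $\oslash$ is related to the maximal-subteam algorithms of \cite{hkmv,aky}. Counting maximal states to bound formula size goes back to \cite{hlsv}. One of our examples is a short definition of the negated dependence atom, of the kind given in \cite{lv}, and our lower bound for $\ML$ resembles those in \cite{dfhi}. For classical modal proof systems, Hrube\v{s} \cite{hrubes} obtained exponential lower bounds by monotone interpolation. Theorem \ref{thm:B}(ii) has a different source, namely the side conditions on the rules for disjunction.

Section \ref{sec:logics} recalls the logics. Section \ref{sec:expr} develops normal forms and decision trees, and proves Theorem \ref{thm:A} and the complexity results. Section \ref{sec:ax} proves Theorem \ref{thm:B} and treats other normal modal logics. Section \ref{sec:concl} lists what remains open.

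\section{Bilateral State-based Modal Logic}\label{sec:logics}

We recall the definitions from \cite{aay} and then separate the propositional structure of a formula from its modal structure.

\begin{definition}[Syntax]
The formulas of $\BSML$ are given by
\[
\phi::=p\mid\bot\mid\NE\mid\lnot\phi\mid\phi\land\phi\mid\phi\lor\phi\mid\Di\phi.
\]
The logic $\BO$ adds $\oslash\phi$, and $\BG$ adds $\phi\gd\phi$. The $\NE$-free formulas of $\BSML$ form $\ML$. They are called \emph{classical} and are denoted by $\alpha,\beta$.
\end{definition}

We write $\top:=\lnot\bot$, $\Box\phi:=\lnot\Di\lnot\phi$, and $\nabla\phi:=\top\lor(\phi\land\NE)$. The empty conjunction is $\top$ and the empty $\lor$-disjunction is $\bot$. The \emph{size} $|\phi|$ is the number of nodes in the syntax tree of $\phi$, so a variable counts as one symbol.

\begin{definition}[Semantics]
A \emph{state} of a Kripke model $(W,R,V)$ is a set $s\subseteq W$. Let $R[w]$ be the set of successors of $w$. \emph{Support} $\vDash$ and \emph{anti-support} $\anti$ are defined by:
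\[
\begin{array}{c|l|l}
\chi&s\vDash\chi\text{ iff}&s\anti\chi\text{ iff}\\ \hline
p&s\subseteq V(p)&s\cap V(p)=\emptyset\\
\bot&s=\emptyset&\text{always}\\
\NE&s\ne\emptyset&s=\emptyset\\
\lnot\phi&s\anti\phi&s\vDash\phi\\
\phi\land\psi&s\vDash\phi\text{ and }s\vDash\psi&s=t\cup u\text{ for some }t\anti\phi,\ u\anti\psi\\
\phi\lor\psi&s=t\cup u\text{ for some }t\vDash\phi,\ u\vDash\psi&s\anti\phi\text{ and }s\anti\psi\\
\phi\gd\psi&s\vDash\phi\text{ or }s\vDash\psi&s\anti\phi\text{ and }s\anti\psi\\
\oslash\phi&s\vDash\phi\text{ or }s=\emptyset&s\anti\phi\\
\Di\phi&\forall w\in s\ \exists t\subseteq R[w]:\ t\ne\emptyset,\ t\vDash\phi&\forall w\in s:\ R[w]\anti\phi
\end{array}
\]
Entailment $\Phi\vDash\psi$ and equivalence $\phi\equiv\psi$ refer to support.
\end{definition}

So $s\vDash\Box\phi$ iff $R[w]\vDash\phi$ for all $w\in s$, and $s\vDash\nabla\phi$ iff some nonempty substate of $s$ supports $\phi$. We say that $\phi$ is \emph{true at} $w$ if $\{w\}\vDash\phi$, and \emph{false at} $w$ otherwise. For classical formulas this is ordinary Kripke truth.

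A formula is \emph{flat} if it is supported exactly by the states at all of whose worlds it is true. It is \emph{union closed} if its supporting states in each model are closed under unions of nonempty families. It is \emph{convex} if every state lying between two supporting states supports it.

\begin{fact}[\cite{aay,ak}]\label{fact:closure}
Classical formulas and formulas $\Di\phi$, $\lnot\Di\phi$ are flat. Formulas without $\gd$ are union closed, and formulas of $\BSML$ are also convex. Formulas without $\NE$ are supported by $\emptyset$ and are preserved under taking substates.
\end{fact}

A formula is in \emph{negation normal form} if it is built from $p,\lnot p,\bot,\top,\NE$ by $\land,\lor,\oslash,\gd,\Di,\Box$. This form is reached by the double negation and De Morgan laws together with
\[
\lnot\NE\equiv\bot,\qquad\lnot{\oslash\phi}\equiv\lnot\phi,\qquad\lnot(\phi\gd\psi)\equiv\lnot\phi\land\lnot\psi,\qquad\lnot\Di\phi\equiv\Box\lnot\phi.
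\]
The negation normal forms of $\phi$ and $\lnot\phi$ have size at most $3|\phi|$ and contain no new occurrences of $\NE$. If we further replace each $\Di\theta$ by the equivalent $\Box\nabla\theta$, we obtain the \emph{box form} of $\phi$. It has size $O(|\phi|)$ and the same occurrences of variables as $\phi$.

Formulas $p$, $\lnot p$, $\Di\theta$, $\Box\theta$ in negation normal form are called \emph{basic}. They are flat. The \emph{components} of a formula $\theta$ in negation normal form are its maximal basic subformula occurrences. Replacing each component $\mu$ by a fresh variable $x_\mu$ gives the \emph{skeleton} $\theta^\circ$. Skeletons are thus built from variables, $\bot,\top,\NE$ by $\land,\lor,\oslash,\gd$.

We evaluate modality-free formulas on sets of assignments, viewed as states. Relative to a finite set of variables $x_\mu$, the \emph{type} $\tp(w)$ of a world is the assignment that gives each $x_\mu$ the truth value of $\mu$ at $w$.

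\begin{lemma}\label{lem:transfer}
Let $\theta$ be in negation normal form.
\begin{enumerate}
\item[(i)] $s\vDash\theta$ iff $\tp[s]\vDash\theta^\circ$.
\item[(ii)] Let $Z$ be a relation with domain $s$ and range $s'$. Suppose that whenever $wZw'$, every component of $\theta$ true at $w$ is true at $w'$. Then $s\vDash\theta$ implies $s'\vDash\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $\theta^\circ$. For components, use flatness. For $\bot$, $\NE$, and $\oslash$, note that $s$, $s'$, and $\tp[s]$ are all empty or all nonempty. For $\lor$, a split $s=t\cup u$ gives splits $\tp[t]\cup\tp[u]$ and $Z[t]\cup Z[u]$, and a split of $\tp[s]$ gives a split of $s$ by taking preimages. The other cases are immediate.
\end{proof}

Given finitely many formulas in box form, let $X_d$ be the set of variables $x_\mu$ such that $\mu$ occurs in them in the scope of exactly $d$ boxes. Let $U_d$ be the set of assignments to $X_d$ that are types of worlds in some model. For a set $S$ of assignments, let $\delta_S$ be the classical formula in full disjunctive normal form that defines $S$.

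\begin{lemma}\label{lem:types}
Every subset of $U_d$ is $\tp[s]$ for some state $s$, and one model serves for all subsets. An assignment $\tau$ to $X_d$ is in $U_d$ iff it gives opposite values to any pair $x_p,x_{\lnot p}\in X_d$ and there is $S\subseteq U_{d+1}$ such that
\[
\tau(x_{\Box\theta})=1\iff S\vDash\theta^\circ\qquad\text{for all }x_{\Box\theta}\in X_d.
\]
\end{lemma}
\begin{proof}
Truth at a world depends only on the submodel it generates. For the first claim, take a disjoint union of models realizing the types in $U_d$. If $\tau=\tp(w)$, take $S=\tp[R[w]]$ and use Lemma \ref{lem:transfer}(i). Conversely, realize $S$ by a state and add a new world which has that state as its set of successors and has the valuation prescribed by $\tau$.
\end{proof}

\section{Expressive Power and Normal Forms}\label{sec:expr}

We first give a normal form of exponential size. We then show how to decide support by asking whether the state contains a world of a given kind. The number of possible outcomes of these questions governs the translations between the three nonclassical logics.

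\subsection{Cells}

\begin{definition}
Let $\alpha$ and the members of a finite list $B$ be classical and modality-free. The \emph{cell} $\Gamma=\langle\alpha;B\rangle$ and its classical counterpart $\Gamma^\Box$ are
\[
\Gamma:=\alpha\land\bigwedge_{\beta\in B}\nabla\beta,\qquad
\Gamma^\Box:=\Box\alpha\land\bigwedge_{\beta\in B}\Di\beta.
\]
\end{definition}

Cells are union closed. Up to rearrangement, a conjunction of cells is a cell. A cell is \emph{unsatisfiable} if no set, empty or not, supports it.

A skeleton $\rho$ is \emph{plain} if it contains neither $\oslash$ nor $\gd$. Its \emph{flattening} $\rho^\flat$ results from replacing $\NE$ by $\top$. For an occurrence $e$ of $\NE$ in $\rho$, let $\beta^\rho_e$ be the conjunction of the formulas $\eta^\flat$, where $\eta$ ranges over the subformula occurrences of $\rho$ containing $e$. Put $\Gamma_\rho:=\langle\rho^\flat;(\beta^\rho_e)_e\rangle$.

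If a skeleton $\theta$ is not plain, consider its leftmost outermost subformula of the form $\eta\gd\eta'$ or $\oslash\eta$. We \emph{split} $\theta$ into $\theta_0$ and $\theta_1$ by replacing this occurrence by $\eta$ and $\eta'$ in the first case, and by $\eta$ and $\bot$ in the second. Repeated splitting ends in plain skeletons, the \emph{resolutions} of $\theta$. Let $\CC(\theta)$ be the list of cells $\Gamma_\rho$ for the resolutions $\rho$ of $\theta$, and let $\theta^\Box:=\bigvee_{\Gamma\in\CC(\theta)}\Gamma^\Box$. If $|\theta|=m$, then $\CC(\theta)$ has at most $2^m$ members, each of size $O(m^3)$.

\begin{lemma}\label{lem:cells}
For plain $\rho$ we have $\rho\equiv\Gamma_\rho$. Hence a set supports a skeleton $\theta$ iff it supports some member of $\CC(\theta)$.
\end{lemma}
\begin{proof}
We use induction on $\rho$. The atomic cases and the case of $\land$ are immediate. Let $\rho=\rho_1\lor\rho_2$. For $e$ in $\rho_i$ we have $\beta_e^{\rho_i}\vDash\rho_i^\flat$, and hence $\beta^\rho_e\equiv\beta^{\rho_i}_e$. So the union of sets supporting $\Gamma_{\rho_1}$ and $\Gamma_{\rho_2}$ supports $\Gamma_\rho$. Conversely, let $S\vDash\Gamma_\rho$ and let $S_i$ consist of the members of $S$ satisfying $\rho_i^\flat$. Then $S=S_1\cup S_2$, and $S_i$ contains a witness for each $\beta_e^{\rho_i}$. Thus $S_i\vDash\Gamma_{\rho_i}$.

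For the second claim, $\land$ and $\lor$ distribute over $\gd$, and $\oslash\eta\equiv\eta\gd\bot$. So a set supports $\theta$ iff it supports $\theta_0$ or $\theta_1$.
\end{proof}

For formulas in box form, define a substitution $\sigma$ of classical formulas by recursion on modal depth:
\[
\sigma(x_p):=p,\qquad\sigma(x_{\lnot p}):=\lnot p,\qquad\sigma(x_{\Box\theta}):=\sigma\big((\theta^\circ)^\Box\big).
\]
The original variables are left fixed.

\begin{proposition}[Normal form]\label{prop:nf}
For basic $\mu$ in box form, $\sigma(x_\mu)\equiv\mu$ and $|\sigma(x_\mu)|\le2^{O(|\mu|)}$. Every $\phi$ in box form is equivalent to the global disjunction of the formulas $\sigma\Gamma$ for $\Gamma\in\CC(\phi^\circ)$, and these have total size $2^{O(|\phi|)}$.
\end{proposition}
\begin{proof}
The equivalences follow by induction from Lemmas \ref{lem:transfer}(i) and \ref{lem:cells}, since $\sigma\Gamma^\Box$ is true at $w$ iff $R[w]\vDash\sigma\Gamma$. Choose $C\ge2$ such that $|\eta^\Box|\le C^{|\eta|}$ for all skeletons $\eta$. We show $|\sigma(x_\mu)|\le C^{|\mu|}$. Let $\mu=\Box\theta$ and $m=|\theta^\circ|$. Each component of $\theta$ has size at most $|\mu|-m$, so by induction $|\sigma(x_\mu)|\le C^mC^{|\mu|-m}$.
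\end{proof}

\subsection{Test trees}

\begin{definition}
A \emph{test tree} is a finite binary tree whose inner nodes are labelled by classical modality-free formulas. At a node labelled $\beta$, a set $S$ of assignments answers \emph{yes} if $S\vDash\nabla\beta$ and \emph{no} if $S\vDash\lnot\beta$, and moves to the corresponding child. The conjunction of the answers leading to a leaf is a cell $\Delta$, which we identify with the leaf. The tree \emph{decides} a skeleton $\theta$ if every leaf $\Delta$ is
\begin{itemize}
\item[--] \emph{accepting}: $\Delta\vDash\Gamma$ for some $\Gamma\in\CC(\theta)$, or
\item[--] \emph{rejecting}: $\Delta\land\Gamma$ is unsatisfiable for every $\Gamma\in\CC(\theta)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:tree}
Let $\theta$ be a skeleton of size $m$ with $r$ occurrences of $\NE$. It is decided by a tree with labels of size $O(m^2)$ and with
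\begin{enumerate}
\item[(i)] at most $r+2$ leaves, if $\theta$ is plain;
\item[(ii)] at most $6\cdot r!$ leaves and depth at most $(r+1)^2$, if $\theta$ does not contain $\gd$;
\item[(iii)] depth at most $2^m$, in general.
\end{enumerate}
In (i) and (ii), the path of a given set and the verdict can be computed in polynomial time.
\end{lemma}
\begin{proof}
For (iii), test for each assignment to the variables of $\theta$ in turn.

For (ii), let $K$ be a set of occurrences of subformulas $\oslash\eta$. Let $\theta^K$ result from replacing the outermost members of $K$ by $\bot$ and deleting all remaining symbols $\oslash$. These are exactly the resolutions of $\theta$. Write $\alpha^K$ and $\beta^K_e$ for the constituents of $\Gamma_{\theta^K}$. Flattenings are built with $\land$ and $\lor$, so if $K\subseteq K'$, then
\begin{equation}\label{eq:mono}
\alpha^{K'}\vDash\alpha^K,\qquad\text{and}\qquad\beta_e^{K'}\vDash\beta_e^K\ \text{ for every $e$ that survives in }\theta^{K'}.
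\end{equation}

The tree describes the following procedure, which starts with $K=\emptyset$. In each round, test the formulas $\beta_e^K$ in a fixed order, for the occurrences $e$ of $\NE$ that survive in $\theta^K$. At the first $e$ with answer no, add to $K$ the innermost $\oslash\eta$ containing $e$ and begin a new round. If there is no such $\oslash\eta$, reject. If all answers in a round are yes, test $\lnot\alpha^K$, and accept iff the answer is no.

On acceptance, the answers in the last round entail $\Gamma_{\theta^K}$. It remains to show that a set $S\vDash\theta$ is never rejected. Choose $K'$ with $S\vDash\theta^{K'}$. We may assume that $K'$ contains every $\oslash\eta$ lying inside one of its members. We claim that $K\subseteq K'$ throughout the run. Suppose this holds so far and $\beta_e^K$ receives the answer no. By \eqref{eq:mono} and Lemma \ref{lem:cells}, $e$ does not survive in $\theta^{K'}$, so it lies inside a member of $K'$. Hence the innermost $\oslash\eta$ containing $e$ exists and belongs to $K'$. This proves the claim and shows that the final test is reached. There $S\vDash\alpha^{K'}$ gives $S\vDash\alpha^K$, and $S$ is accepted.

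An occurrence with answer no does not survive into the next round. So there are at most $r+1$ rounds. A leaf is determined by a sequence of distinct occurrences of $\NE$ and the answer to the final test, if there is one. This gives at most $2\sum_{j\le r}r!/j!\le6\cdot r!$ leaves. If $\theta$ is plain there is only one round, which proves (i).
\end{proof}

\begin{corollary}\label{cor:count}
Let $\phi$ be in negation normal form, and let $\phi^\circ$ be decided by a tree with $\ell$ leaves. Among the substates of a finite state that do not support $\phi$, at most $\ell$ are maximal.
\end{corollary}
\begin{proof}
Suppose that $t\ne u$ are both maximal and that $\tp[t]$ and $\tp[u]$ reach the same leaf. Cells are union closed, so $\tp[t\cup u]$ reaches it too. Then $t\cup u\nvDash\phi$, contrary to maximality.
\end{proof}

\subsection{Expressive completeness}

\begin{proof}[Proof of Theorem \ref{thm:A}, upper bounds]
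We may assume that $\phi$ is in box form and has size $O(n)$.

If $\phi$ is flat, it is equivalent to the classical formula
\[
\bigvee_{\langle\alpha;B\rangle\in\CC(\phi^\circ)}\sigma\Big(\alpha\land\bigwedge B\Big),
\]
because by Proposition \ref{prop:nf} the two are true at the same worlds. The size is $2^{O(n)}$.

If $\phi$ is union closed, let $\zeta:=\bigvee_{\Gamma\in\CC(\phi^\circ)}\oslash\sigma\Gamma$. A state supporting $\phi$ supports some $\sigma\Gamma$, and hence $\zeta$. A nonempty state supporting $\zeta$ is a union of states supporting $\phi$, and hence supports $\phi$. The empty state supports $\phi$ in all models or in none. So $\phi\equiv\zeta$ or $\phi\equiv\NE\land\zeta$, and again the size is $2^{O(n)}$.

Finally, let $\phi$ be convex and union closed. By Lemmas \ref{lem:transfer}(i) and \ref{lem:types}, so is the family $\mathcal S:=\{S\subseteq U_0\mid S\vDash\phi^\circ\}$. If $\mathcal S=\emptyset$, then $\phi\equiv\bot\land\NE$. Otherwise $G:=\bigcup\mathcal S$ belongs to $\mathcal S$, and by convexity $\mathcal S$ is upward closed among the subsets of $G$. Let $H_1,\dots,H_\ell$ be the maximal subsets of $G$ outside $\mathcal S$. A set is in $\mathcal S$ iff it is included in $G$ and in no $H_i$. Therefore
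\[
\phi\equiv\sigma\langle\delta_G;\lnot\delta_{H_1},\dots,\lnot\delta_{H_\ell}\rangle.
\]
This is a $\BSML$-formula of size $(\ell+1)2^{O(n)}$. By Corollary \ref{cor:count} and Lemma \ref{lem:tree}, $\ell$ is at most $2^{O(n\log n)}$ for $\phi\in\BO$ and at most $2^{2^{O(n)}}$ for $\phi\in\BG$.
\end{proof}

For the lower bounds we use three families of formulas, each of size $O(k)$. The first iterates free choice:
\[
\phi_0:=q,\qquad\phi_{k+1}:=\Di\big(\phi_k\land((p\land\NE)\lor(\lnot p\land\NE))\big).
\]
These formulas are flat, and $\phi_{k+1}\equiv\Di(p\land\phi_k)\land\Di(\lnot p\land\phi_k)$. Consider the model with levels
\[
W_k=\{w_k^{b,c}\mid b\in\{0,1\},\ c\in\{0,1,*\}\}\qquad(k\ge0).
\]
Here $p$ is true iff $b=1$, and $q$ is true iff $k=0$ and $c=*$. Worlds in $W_0$ have no successors, and
\[
R[w_{k+1}^{b,*}]=W_k,\qquad R[w_{k+1}^{b,c}]=W_k\setminus\{w_k^{c,*}\}\quad(c=0,1).
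\]
By induction, $\phi_k$ is true at $w_k^{b,c}$ iff $c=*$. The next lemma says that separating these worlds in the opposite direction is expensive, even in $\BO$.

\begin{lemma}\label{lem:sep}
Let $k\ge1$ and $b,c\in\{0,1\}$. If a basic $\BO$-formula $\mu$ in box form is true at $w_k^{b,c}$ and false at $w_k^{b,*}$, then $q$ occurs in $\mu$ at least $2^{k-1}$ times.
\end{lemma}
\begin{proof}
The two worlds agree on all variables, so $\mu=\Box\theta$. With $g:=w_{k-1}^{c,*}$ we have $W_{k-1}\setminus\{g\}\vDash\theta$ and $W_{k-1}\nvDash\theta$. For $d=0,1$, apply Lemma \ref{lem:transfer}(ii) to the identity on $W_{k-1}\setminus\{g\}$ together with the pair $(w_{k-1}^{c,d},g)$. We obtain a component $\mu_d$ of $\theta$ which is true at $w_{k-1}^{c,d}$ and false at $g$.

If $k=1$, these two worlds differ only on $q$, so $q$ occurs in $\mu$. If $k\ge2$, both $\mu_0$ and $\mu_1$ are box formulas. Suppose that both are $\Box\eta$. Then $R[w_{k-1}^{c,0}]$ and $R[w_{k-1}^{c,1}]$ support $\eta$. Their union is $R[g]$, so $\Box\eta$ is true at $g$ by union closure, a contradiction. Thus $\mu_0$ and $\mu_1$ are different components, and by induction each has at least $2^{k-2}$ occurrences of $q$.
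\end{proof}

The other two families are
\[
\kappa_k:=\nabla\bigwedge_{i=1}^k(\lnot p_i\lor\oslash\nabla q_i),\qquad
\gamma(P,q):=\nabla\Big(\bigwedge_{p\in P}(p\gd\lnot p)\land\nabla q\land\nabla\lnot q\Big).
\]
The formula $\gamma(P,q)$ says that two worlds of the state agree on the variables in $P$ and differ on $q$. Put $\gamma_k:=\gamma(\{p_1,\dots,p_k\},q)$. Both $\kappa_k$ and $\gamma_k$ are preserved under taking superstates, so they are convex and union closed.

\begin{proof}[Proof of Theorem \ref{thm:A}, lower bounds]
Suppose $\alpha\equiv\phi_k$ with $\alpha$ classical. Then $\lnot\alpha$ is true at $w_k^{0,0}$ and false at $w_k^{0,*}$. By Lemma \ref{lem:transfer}(ii), the same holds for some component of its box form. So $|\alpha|\ge2^{k-1}$ by Lemma \ref{lem:sep}. Since $\phi_k\in\BSML$, this proves the first column.

Next take as worlds the pairs $(i,j)$ of distinct numbers in $\{1,\dots,k\}$, and let just $p_i$ and $q_j$ be true at $(i,j)$. A state is then a directed graph. It supports $\lnot p_i\lor\oslash\nabla q_i$ iff no edge leaves $i$ or some edge enters $i$. Hence it supports $\kappa_k$ iff it contains a directed cycle. The maximal acyclic graphs are the $k!$ strict linear orders. By Corollary \ref{cor:count} and Lemma \ref{lem:tree}(i), a $\BSML$-equivalent of $\kappa_k$ has at least $k!-2$ occurrences of $\NE$.

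Finally take as worlds the assignments to $p_1,\dots,p_k,q$. The maximal states not supporting $\gamma_k$ are the graphs of the $2^{2^k}$ functions $\{0,1\}^k\to\{0,1\}$. Let an equivalent of $\gamma_k$ have $r$ occurrences of $\NE$. If it is in $\BSML$, then $r\ge2^{2^k}-2$. If it is in $\BO$, then $6\cdot r!\ge2^{2^k}$, so $r\ge2^{k/2}$ for large $k$.
\end{proof}

We end the section with the algorithmic consequences.

\begin{theorem}[Complexity]\label{thm:complexity}\
\begin{enumerate}
\item[(i)] Entailment is PSPACE-complete for $\BSML$ and $\BO$, and coNP-complete for their modality-free fragments.
\item[(ii)] Entailment and validity are coNEXPTIME-complete for $\BG$ and for its modality-free fragment. For each $L'<\BG$, so is the problem whether a $\BG$-formula has an equivalent in $L'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\phi,\psi$ be in box form, of total size $n$. Then $\phi\nvDash\psi$ iff some $S\subseteq U_0$ supports $\phi^\circ$ but not $\psi^\circ$.

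(i) Run the procedure of Lemma \ref{lem:tree}(ii) on $S$ for both skeletons, and keep one witness for each answer yes. The resulting subset gives the same answers and has $O(n^2)$ members. The set $S$ in Lemma \ref{lem:types} can be shrunk in the same way. We can therefore guess $S$, evaluate the skeletons in polynomial time, and verify recursively that each member of $S$ is a type. The recursion has depth at most $n$, so it runs in nondeterministic polynomial space, and Savitch's theorem applies. Without modalities it runs in nondeterministic polynomial time. Hardness holds already for classical formulas; in the modal case this is Ladner's theorem \cite{ladner}.

(ii) Guess sets $U'_d$ of assignments to $X_d$ and, for each $\tau\in U'_d$, a subset of $U'_{d+1}$ as in Lemma \ref{lem:types}. Using cells, one checks the condition of that lemma in time $2^{O(n)}$. This certifies $U'_0\subseteq U_0$, and the guess $U'_d=U_d$ succeeds. Now guess $S\subseteq U'_0$ refuting the entailment. Since $U_0$ is finite, a failure of flatness, union closure, or convexity is likewise witnessed by at most three subsets of $U'_0$.

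For hardness we use dependency quantified Boolean formulas, as in \cite{virtema}. An instance consists of a propositional formula $\alpha(p_1,\dots,p_k,q_1,\dots,q_l)$ and sets $P_j\subseteq\{p_1,\dots,p_k\}$. It is true if each $q_j$ can be chosen as a function of $P_j$ so that $\alpha$ always holds. Truth is NEXPTIME-complete \cite{pra}. Let
\[
\chi:=\Big(\bigvee_{i=1}^k(p_i\gd\lnot p_i)\Big)\gd\gamma(P_1,q_1)\gd\cdots\gd\gamma(P_l,q_l)\gd\nabla\lnot\alpha.
\]
The first disjunct is supported iff the state omits some assignment to $p_1,\dots,p_k$. So a state fails to support $\chi$ iff it contains all these assignments, makes each $q_j$ a function of $P_j$, and supports $\alpha$. Hence $\chi$ is valid iff the instance is false.

Let $a$ be a fresh variable. If $\chi$ is valid, then $\chi\gd a\gd\lnot a\equiv\top$. Otherwise take two copies of a state refuting $\chi$, with $a$ true throughout one and false throughout the other. They are nonempty and show that $\chi\gd a\gd\lnot a$ is not union closed.
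\end{proof}

\section{Axiomatizations}\label{sec:ax}

For the upper bounds we derive the normal form of Proposition \ref{prop:nf} and then argue by cases along test trees. For the lower bounds we construct a nonstandard semantics for which all derivations with only small formulas are sound.

\subsection{The systems}

We list the natural deduction rules of \cite{aay}. A slash separates premises from conclusion, a double slash marks a rule usable in both directions, and $[\phi]\cdots\chi$ is a subderivation whose assumption $\phi$ is discharged. All three systems have the following rules.
\begin{enumerate}
\item[(a)] The usual introduction and elimination rules for $\land$.
\item[(b)] $[\alpha]\cdots\bot\rl\lnot\alpha$ $(\dagger)$; \quad $\alpha,\lnot\alpha\rl\beta$; \quad $\lnot\lnot\phi\rr\phi$; \quad $\lnot\NE\rr\bot$;\\
$\lnot(\phi\land\psi)\rr\lnot\phi\lor\lnot\psi$; \quad $\lnot(\phi\lor\psi)\rr\lnot\phi\land\lnot\psi$.
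\item[(c)] $\phi\rl\phi\lor\psi$ for $\NE$-free $\psi$; \quad $\phi\rl\phi\lor\phi$; \quad commutativity and associativity of $\lor$;\\
$\phi\lor\psi,\ [\phi]\cdots\chi,\ [\psi]\cdots\chi\rl\chi$ for $\gd$-free $\chi$ $(\dagger)$; \quad $\phi\lor\psi,\ [\psi]\cdots\chi\rl\phi\lor\chi$ $(\dagger)$.
\item[(d)] $\bot\lor\phi\rl\phi$; \quad $(\bot\land\NE)\lor\phi\rl\psi$.
\item[(e)] $\Di\phi,\ [\phi]\cdots\psi\rl\Di\psi$ $(\ddagger)$; \quad $\lnot\Di\phi\rr\Box\lnot\phi$;\\
$\Box\phi_1,\dots,\Box\phi_l,\ [\phi_1,\dots,\phi_l]\cdots\psi\rl\Box\psi$ $(\ddagger)$.
\item[(f)] $\Di(\phi\lor(\psi\land\NE))\rl\Di\psi$; \quad $\Di\phi,\Di\psi\rl\Di(\phi\lor\psi)$;\\
$\Box(\phi\land\NE)\rl\Di\phi$; \quad $\Box\phi,\Di\psi\rl\Box(\phi\lor\psi)$.
\end{enumerate}
Under $(\dagger)$ the other open assumptions of the subderivations must be $\NE$-free. Under $(\ddagger)$ there must be none. Each system also has the \emph{case rules}
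\[
(\mathrm C)\quad\phi,\ [\phi_0]\cdots\chi,\ [\phi_1]\cdots\chi\rl\chi,\qquad
(\mathrm{CM})\quad\Di\phi\rl\Di\phi_0\lor\Di\phi_1\ \text{ and }\ \Box\phi\rl\Box\phi_0\lor\Box\phi_1
\]
for certain triples $(\phi,\phi_0,\phi_1)$. Below, $\phi[\psi]$ displays an occurrence outside the scope of $\lnot$ and $\Di$.
\begin{itemize}
\item[--] For $\BSML$ the triples are $(\phi[\psi],\ \phi[\psi\land\NE],\ \phi[\psi\land\bot])$.
\item[--] For $\BO$ they are $(\phi[\oslash\psi],\ \phi[\psi],\ \phi[\bot])$. This system also has the axiom $\oslash\NE$ and the rules $\bot\rl\oslash\phi$, $\phi\rl\oslash\phi$, and $\lnot{\oslash\phi}\rr\lnot\phi$.
\item[--] For $\BG$ they are $(\phi_0\gd\phi_1,\ \phi_0,\ \phi_1)$. This system also has the converses of (CM), the axiom $\bot\gd\NE$, and the rules $\phi_i\rl\phi_0\gd\phi_1$, $\phi\lor(\psi\gd\chi)\rl(\phi\lor\psi)\gd(\phi\lor\chi)$, and $\lnot(\phi\gd\psi)\rr\lnot\phi\land\lnot\psi$.
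\end{itemize}

\begin{theorem}[\cite{aay}]\label{thm:aay}
In each of the three logics, $\Phi\vdash\psi$ iff $\Phi\vDash\psi$.
\end{theorem}

Derivations are trees. The \emph{length} of a derivation is its number of nodes, its \emph{width} is the size of its largest formula, and its \emph{size} is the sum of the sizes of its formulas.

\subsection{Upper bounds}

Fix one of the three logics and a number $n$. Call a derivation \emph{short} if its size is $2^{O(n)}$. All formulas in the constructions below have size $2^{O(n)}$, so we only need to keep track of length. We use five tools.
\begin{enumerate}
\item[(T1)] \emph{Composition.} Derivations of $\phi\vdash\psi$ and $\psi\vdash\chi$ combine with $O(1)$ extra nodes, and neither is copied. Indeed, pass from $\psi$ to $\bot\lor\psi$, then to $\bot\lor\chi$ by the last rule of (c), and then to $\chi$.

\item[(T2)] \emph{Replacement.} A derivation of $\phi\vdash\psi$ gives one of $\theta[\phi]\vdash\theta[\psi]$ with $O(|\theta|)$ extra nodes, if the occurrence lies only under $\land,\lor,\oslash,\gd,\Di,\Box$. This follows from (a), (c), (e), (C), the introduction rules, and (T1). In particular, rearranging a conjunction or disjunction takes polynomial length.

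\item[(T3)] \emph{Schemes.} Substituting classical formulas for variables preserves all rules and side conditions. So by Theorem \ref{thm:aay}, the classical instances of a fixed valid entailment have derivations of length $O(1)$.

\item[(T4)] \emph{Truth tables.} The rules (a)--(c) include classical natural deduction. So a valid entailment between classical modality-free formulas of size $2^{O(n)}$ in $O(n)$ variables has a short derivation.

\item[(T5)] \emph{Tests.} Derivations of $\chi\land\nabla\beta\vdash\eta$ and $\chi\land\lnot\beta\vdash\eta$ give one of $\chi\vdash\eta$ with $O(1)$ extra nodes. In $\BSML$, derive $\chi\land(\lnot\beta\lor\beta)$ and apply (C) to the last $\beta$. In $\BO$, apply (C) to $\chi\land(\lnot\beta\lor\oslash(\beta\land\NE))$. In $\BG$, apply (C) to $\nabla\beta\gd\lnot\beta$. In each system, (T3) supplies the valid disjunction and turns the two cases into $\nabla\beta$ and $\lnot\beta$.
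\end{enumerate}
We use (T1)--(T3) without further mention.

\begin{lemma}\label{lem:dcells}
For cells of size $2^{O(n)}$ in $O(n)$ variables, there are short derivations of:
\begin{enumerate}
\item[(i)] $\langle\alpha;B\rangle\peq[\alpha;B]$, where $[\alpha;B]:=\alpha\lor\bigvee_{\beta\in B}(\alpha\land\beta\land\NE)$;
\item[(ii)] $\Gamma\vdash\Gamma'$ if $\Gamma\vDash\Gamma'$, and $\Gamma\vdash\eta$ for any $\eta$ of size $2^{O(n)}$ if $\Gamma$ is unsatisfiable;
\item[(iii)] $\Box\Gamma\peq\Gamma^\Box$;
\item[(iv)] $\rho\peq\Gamma_\rho$, for plain skeletons $\rho$ of size $O(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) From left to right, use $\phi\rl\phi\lor\phi$ to make $|B|+1$ copies of the cell. Weaken the first to $\alpha$. Weaken the copy for $\beta$ by $\alpha\land\nabla\beta\vdash\alpha\lor(\alpha\land\beta\land\NE)$. Then merge the copies of $\alpha$. From right to left, weakening all disjuncts to $\alpha$ and merging gives $\alpha$. Weakening the disjunct for $\beta$ to $\beta\land\NE$ and the others to $\top$ gives $\nabla\beta$.

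(ii) Let $\Gamma=\langle\alpha;B\rangle$ and $\Gamma'=\langle\alpha';B'\rangle$. We have $\Gamma\vdash\nabla(\alpha\land\beta)$ for $\beta\in B$. If some $\alpha\land\beta$ is contradictory, (T4) gives $\nabla\bot$, from which everything follows by (d). Otherwise the set of all assignments satisfying $\alpha$ supports $\Gamma$. So $\Gamma$ is satisfiable, and $\Gamma\vDash\Gamma'$ implies $\alpha\vDash\alpha'$. For $\beta'\in B'$, the set defined by $\alpha\land\lnot\beta'$ does not support $\Gamma'$, and hence does not support $\Gamma$. So $\alpha\land\beta\vDash\beta'$ for some $\beta\in B$. Now (T4) gives each conjunct of $\Gamma'$.

(iii) From left to right, use $\Box\nabla\beta\vdash\Di\beta$. Conversely, $\Box\alpha\land\Di\beta\vdash\Di(\alpha\land\beta\land\NE)$. The last rule of (f) then gives $\Box[\alpha;B]$, and (i) applies.

(iv) We use induction on $\rho$. By (ii), soundness, and Lemma \ref{lem:cells}, it suffices to show that $\rho$ is interderivable with some cell. This is clear for atoms and conjunctions. For disjunctions use (i): by rearrangement and (T4), $[\alpha;B]\lor[\alpha';B']\peq[\alpha\lor\alpha';B'']$, where $B''$ lists the formulas $\alpha\land\beta$ for $\beta\in B$ and $\alpha'\land\beta'$ for $\beta'\in B'$. Each of the $O(n)$ steps adds $2^{O(n)}$ nodes.
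\end{proof}

\begin{lemma}\label{lem:dsplit}
Let $\theta$ be a skeleton of size $O(n)$.
\begin{enumerate}
\item[(i)] For $\Gamma\in\CC(\theta)$ there is a short derivation of $\Gamma\vdash\theta$.
\item[(ii)] Derivations of $\chi\land\Gamma\vdash\eta$ for all $\Gamma\in\CC(\theta)$ give one of $\chi\land\theta\vdash\eta$ with $2^{O(n)}$ extra nodes.
\item[(iii)] There are short derivations of $\Box\theta\peq\theta^\Box$.
\end{enumerate}
\end{lemma}
\begin{proof}
For plain $\theta$ this follows from Lemma \ref{lem:dcells}. Otherwise split $\theta$ into $\theta_0$ and $\theta_1$. The introduction rules give $\theta_i\vdash\theta$.

In $\BO$, rule (C) reduces $\chi\land\theta$ to the cases $\chi\land\theta_i$. Rule (CM) gives $\Box\theta\vdash\Box\theta_0\lor\Box\theta_1$, and $\lor$-elimination gives the converse. In $\BG$, move the chosen $\gd$ outwards, through $\lor$ by the distribution rule and through $\land$ by (C). This gives $\theta\peq\theta_0\gd\theta_1$, and the same conclusions follow from (C), (CM), and the converse of (CM).

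Each split costs polynomially many nodes, and there are $2^{O(n)}$ splits.
\end{proof}

\begin{lemma}\label{lem:dnf}
A formula of size $O(n)$ is interderivable with its box form by short derivations. For $\phi$ of size $O(n)$ in box form, there are short derivations of $\phi\peq\sigma\phi^\circ$.
\end{lemma}
\begin{proof}
The equivalences leading to negation normal form are rules of the system, and we apply them from the outside in.

Next, $\Di\theta\peq\Box\nabla\theta$ has derivations of length $O(1)$. Rule (CM) gives $\Di\theta\vdash\Di(\theta\land\NE)\lor\Di(\theta\land\bot)$. In the two extensions, one first uses the axiom to pass from $\theta$ to $\theta\land\oslash\NE$ or to $(\theta\land\NE)\gd(\theta\land\bot)$. Since $\Di\bot\vdash\bot$, we obtain $\Di(\theta\land\NE)$. Together with $\Box\top$, this yields $\Box\nabla\theta$ by (f). Conversely, $\nabla\theta\vdash\top\lor\NE\vdash\NE$, so (f) gives $\Box\nabla\theta\vdash\Box(\nabla\theta\land\NE)\vdash\Di\nabla\theta\vdash\Di\theta$.

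Finally, replace each $\Box\theta$ by $\sigma(x_{\Box\theta})$, from the inside out. Once its components have been replaced, it has become $\Box\sigma\theta^\circ$. So each of the $O(n)$ steps is a $\sigma$-instance of Lemma \ref{lem:dsplit}(iii), and is short by Proposition \ref{prop:nf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(i)]
Let $T$ stand for the bound on total size claimed for the logic at hand. By Lemma \ref{lem:dnf} we may assume that $\phi$ and $\psi$ are in box form. Put $\varepsilon_d:=\delta_{U_d}$. Let $\varepsilon_d^*$ result from $\varepsilon_d$ by simultaneously substituting $p$ for $x_p$, $\lnot p$ for $x_{\lnot p}$, and $(\theta^\circ)^\Box$ for $x_{\Box\theta}$. Then $\sigma\varepsilon_d^*=\sigma\varepsilon_d$. We will construct derivations of length $T$ and width $2^{O(n)}$ for
\begin{align}
\Box\varepsilon_{d+1}&\vdash\varepsilon_d^*\quad\text{for each }d,\label{eq:level}\\
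\varepsilon_0\land\phi^\circ&\vdash\psi^\circ.\label{eq:top}
\end{align}
This suffices. When $d$ exceeds the modal depth, $\varepsilon_d$ is $\top$. From $\vdash\sigma\varepsilon_{d+1}$ we get $\vdash\Box\sigma\varepsilon_{d+1}$ by (e), and then $\vdash\sigma\varepsilon_d$ by the $\sigma$-instance of \eqref{eq:level}. After $O(n)$ steps we have $\vdash\sigma\varepsilon_0$. Then Lemma \ref{lem:dnf} and the $\sigma$-instance of \eqref{eq:top} give
\[
\phi\vdash\sigma\varepsilon_0\land\sigma\phi^\circ\vdash\sigma\psi^\circ\vdash\psi.
\]

\emph{Derivation of \eqref{eq:top}.} This entailment is valid by $\phi\vDash\psi$ and Lemma \ref{lem:types}. By Lemma \ref{lem:dsplit}(ii) it is enough to derive $\varepsilon_0\land\Gamma\vdash\psi^\circ$ for each $\Gamma\in\CC(\phi^\circ)$. Apply (T5) along the tree for $\psi^\circ$ from Lemma \ref{lem:tree}. It has at most $T$ leaves and depth $2^{O(n)}$. At an accepting leaf $\Delta$, Lemmas \ref{lem:dcells}(ii) and \ref{lem:dsplit}(i) give a short derivation of $\Delta\vdash\psi^\circ$. At a rejecting leaf, the cell $\varepsilon_0\land\Gamma\land\Delta$ is unsatisfiable, since \eqref{eq:top} is valid. So Lemma \ref{lem:dcells}(ii) applies again.

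\emph{Derivation of \eqref{eq:level}.} Let $x_{\Box\theta_1},\dots,x_{\Box\theta_l}$ be the variables for box formulas in $X_d$. The skeletons $\theta_i^\circ$ have total size $O(n)$. Running their trees one after another gives a tree that decides all of them. Depths add and numbers of leaves multiply, so this tree has depth $2^{O(n)}$ and at most $T$ leaves. Follow it using the classical case distinctions $\Di\beta\lor\Box\lnot\beta$. For each leaf $\Delta$, with $\Theta:=\varepsilon_{d+1}\land\Delta$, it remains to give a short derivation of $\Theta^\Box\vdash\varepsilon_d^*$.

By Lemma \ref{lem:dcells}(ii) and (iii), every unsatisfiable cell $\Gamma$ has a short derivation of $\Gamma^\Box\vdash\Box\nabla\bot\vdash\bot$. This settles the case in which $\Theta$ is unsatisfiable. Otherwise choose $S\vDash\Theta$, so that $S\subseteq U_{d+1}$. For each $i$ there are two possibilities.
\begin{itemize}
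\item[--] If $S\vDash\theta_i^\circ$, then $\Theta\vDash\Gamma$ for some $\Gamma\in\CC(\theta_i^\circ)$. By Lemma \ref{lem:dcells}(ii) and (iii), $\Theta^\Box\vdash\Gamma^\Box\vdash(\theta_i^\circ)^\Box$.
\item[--] If $S\nvDash\theta_i^\circ$, then $\Theta\land\Gamma$ is unsatisfiable for every $\Gamma\in\CC(\theta_i^\circ)$. So $\Theta^\Box\land\Gamma^\Box\vdash\bot$ for all these $\Gamma$, and by classical reasoning $\Theta^\Box\vdash\lnot(\theta_i^\circ)^\Box$.
\end{itemize}
All these derivations are short. Let $\lambda$ be the conjunction of the corresponding literals $x_{\Box\theta_i}$ or $\lnot x_{\Box\theta_i}$. By Lemma \ref{lem:types}, $\lambda$ entails the formula obtained from $\varepsilon_d$ by substituting $p$ for $x_p$ and $\lnot p$ for $x_{\lnot p}$. Derive this entailment by (T4) and substitute $(\theta_i^\circ)^\Box$ for $x_{\Box\theta_i}$. Its premise now follows from $\Theta^\Box$, and its conclusion is $\varepsilon_d^*$.
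\end{proof}

\subsection{Lower bounds}

If $\phi$ is flat, then $\phi\vDash(\phi\land a)\lor\lnot a$. When $\phi$ contains $\NE$, condition $(\dagger)$ blocks the obvious derivation. We show that no derivation with only small formulas can take its place.

\begin{lemma}\label{lem:twin}
Let $L$ be one of the three logics and $m\in\mathbb N$. Let $v,v'$ be worlds such that for every $\theta\in L$ with $|\theta|\le m$ and every $\mu\in\{\Di\theta,\lnot\Di\theta\}$:
\begin{enumerate}
\item[(1)] if $\mu$ is true at $v$, then it is true at $v'$;
\item[(2)] if $\mu$ is $\NE$-free and true at $v'$, then it is true at $v$.
\end{enumerate}
Let $\phi\in L$ have the form $\Di\eta$ or $\lnot\Di\eta$, and be true at $v'$ and false at $v$. Then the valid entailment $\phi\vDash(\phi\land a)\lor\lnot a$ has no derivation of width at most $m$.
\end{lemma}
\begin{proof}
We define $*$-support and $*$-anti-support on the subsets of $\{1,2\}$. The variable $a$ is true at $1$ only, and all other variables are false at both points. All clauses except those for $\Di$ are the usual ones. The set $S$ $*$-supports $\Di\theta$ iff the state $h(S)$ supports it, and likewise for anti-support, where
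\[
h(\emptyset)=\emptyset,\qquad h(\{1\})=h(\{2\})=\{v\},\qquad h(\{1,2\})=\{v'\}.
\]
For formulas of size at most $m$, the following hold of both $*$-support and $*$-anti-support.
\begin{enumerate}
\item[(U)] Formulas without $\gd$ are union closed.
\item[(D)] Formulas without $\NE$ hold in $\emptyset$ and are preserved under subsets.
\item[(F)] Classical formulas are flat, and a singleton either $*$-supports or $*$-anti-supports such a formula, but not both.
\end{enumerate}
For formulas $\Di\theta$, condition (1) gives (U), condition (2) gives (D), and (F) follows. The other steps of the induction are those of the standard semantics.

Suppose a derivation has width at most $m$. We show by induction that every set $*$-supporting the open assumptions of a subderivation $*$-supports its conclusion.

In (b), the first two rules are sound by (D) and (F). In (c), introduction and the last rule are sound by (D), and elimination is sound by (D) and (U). The remaining rules in (a)--(d), rule (C), and the nonmodal axioms and rules for $\oslash$ and $\gd$ use only the clauses for connectives other than $\Di$. These clauses are unchanged.

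In (e) and (f), the conclusion and all premises other than subderivations have the form $\Di\theta$ or $\lnot\Di\theta$. These premises entail the conclusion in the standard semantics. For the rules marked $(\ddagger)$, this follows from the standard soundness of the subderivation. Applying the entailment to $h(S)$ proves the claim.

For (CM), the state $h(S)$ has at most one world. So if it supports the premise, it supports one disjunct of the conclusion. Then $S$ $*$-supports that disjunct and $\emptyset$ $*$-supports the other. For the converses of (CM), both parts of a split of $S$ $*$-support the conclusion, and hence so does $S$ by (1).

Finally, $\{1,2\}$ $*$-supports $\phi$. It could $*$-support $(\phi\land a)\lor\lnot a$ only if $\{1\}$ $*$-supported $\phi$, but $\phi$ is false at $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii) for $\BSML$ and $\BO$]
Take $\phi=\phi_k$, $v=w_k^{0,0}$, $v'=w_k^{0,*}$, and $m=2^{k-1}-1$. The box form of $\mu$ is basic and has at most $m$ occurrences of $q$, so Lemma \ref{lem:sep} gives (1). If $\theta$ is $\NE$-free, then by Fact \ref{fact:closure}, deleting $\oslash$ from it changes neither support nor anti-support. So exactly one of $\Di\theta$ and $\lnot\Di\theta$ is true at each world, and (2) for either formula follows from (1) for the other.
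\end{proof}

Lemma \ref{lem:sep} depends on union closure, so $\BG$ needs a different example.

\begin{proof}[Proof of Theorem \ref{thm:B}(ii) for $\BG$]
Let $m=\lfloor2^{k/3}\rfloor$, with $k$ large enough that $27m^2\log_2(k+6)<2^k$. Let $A$ be the set of assignments to $p_1,\dots,p_k,q$. We regard them as worlds without successors at which all other variables are false. Call $Y\subseteq A$ \emph{simple} if it is defined by a classical modality-free formula in these variables of size at most $9m$. There are at most $N:=(k+6)^{9m}$ simple sets. The graph of a uniformly random function $\{0,1\}^k\to\{0,1\}$ avoids a given $Y$ with probability at most $2^{-|Y|}$. By the union bound, there is a graph $F\subseteq A$ such that every simple set disjoint from $F$ has at most $\log_2N$ members.

Add worlds $u$, $v$, $v'$, and $u_y$ for $y\in A\setminus F$, at which all variables are false, and put
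\[
R[u]=F,\qquad R[u_y]=F\cup\{y\},\qquad R[v']=\{u_y\mid y\in A\setminus F\},\qquad R[v]=R[v']\cup\{u\}.
\]
Then $\phi:=\Box\Box\gamma_k$ is true at $v'$ and false at $v$.

\emph{Claim.} For every $\theta\in\BG$ in negation normal form with $|\theta|\le3m$ there is $y\in A\setminus F$ such that all components of $\theta$ true at $u$ are true at $u_y$, and all $\NE$-free components true at $u_y$ are true at $u$.

Literals have the same value at $u$ and $u_y$. Diamond formulas pass from $u$ to $u_y$, and $\NE$-free box formulas pass from $u_y$ to $u$ by Fact \ref{fact:closure}. Two kinds of component remain, and for each we define a set $Y$ of forbidden values of $y$.
\begin{itemize}
\item[--] Let $\Box\eta$ be true at $u$. Then $\tp[F]\vDash\Gamma_\rho$ for a resolution $\rho$ of $\eta^\circ$. Let $Y$ consist of the members of $A$ whose type falsifies $\rho^\flat$. If $y\notin Y$, then $\tp[F\cup\{y\}]\vDash\Gamma_\rho$, so $\Box\eta$ is true at $u_y$.
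\item[--] Let $\Di\eta$ be $\NE$-free and false at $u$. Let $Y$ consist of the members of $A$ at which $\eta$ is true. If $y\notin Y$, then $\Di\eta$ is false at $u_y$, since $\eta$ is preserved under substates.
\end{itemize}
In both cases $Y$ is disjoint from $F$. It is also simple. Indeed, on $A$ every component of $\eta$ is constant or is a literal in $p_1,\dots,p_k,q$, and in the second case $\gd$ may be read as $\lor$ at single worlds. So $Y$ has a definition of size at most $2|\eta|+1\le9m$. At most $3m\log_2N<2^k=|A\setminus F|$ values are forbidden in all, which proves the claim.

Each $\mu$ in Lemma \ref{lem:twin} is equivalent to $\Di\theta$ or $\Box\theta$ with $\theta$ as in the claim, and $\theta$ is $\NE$-free if $\mu$ is. Choose $y$ for $\theta$. The map that sends $u$ to $u_y$ and fixes $R[v']$ takes $R[v]$ onto $R[v']$. By Lemma \ref{lem:transfer}(ii), it takes substates supporting $\theta$ to substates supporting $\theta$. This gives (1). For (2), diamond formulas pass from $v'$ to $v$ because $R[v']\subseteq R[v]$. For box formulas, apply Lemma \ref{lem:transfer}(ii) to the identity on $R[v']$ together with the pair $(u_y,u)$. Lemma \ref{lem:twin} now completes the proof.
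\end{proof}

The remaining gap for $\BG$ is tied to open problems in complexity theory. For Frege systems, see \cite{cr}.

\begin{proposition}\label{prop:frege}
Consider the valid $\BG$-entailments of size $n$.
\begin{enumerate}
\item[(i)] If they have derivations of size $2^{n^{O(1)}}$, then $\mathrm{NEXPTIME}=\mathrm{coNEXPTIME}$.
\item[(ii)] If all propositional tautologies have Frege proofs of polynomial size, then these entailments have derivations of size $2^{O(n)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Derivations can be checked in polynomial time, so (i) follows from Theorem \ref{thm:complexity}(ii).

For (ii) we need short derivations of \eqref{eq:level} and \eqref{eq:top}. For \eqref{eq:top}, take a variable $y_\tau$ for each assignment $\tau$ to $X_0$, and write $\delta_\tau$ for $\delta_{\{\tau\}}$. Given a propositional formula $H$ in these variables, form $H'$ from its negation normal form by reading $y_\tau$ as $\nabla\delta_\tau$, $\lnot y_\tau$ as $\lnot\delta_\tau$, disjunction as $\gd$, and falsity as $\nabla\bot$. A set supports $H'$ iff its characteristic function satisfies $H$.

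By (T4) and $\nabla(\beta\lor\beta')\peq\nabla\beta\gd\nabla\beta'$, there are short derivations of
\[
\alpha\peq\Big(\bigwedge_{\tau\nvDash\alpha}\lnot y_\tau\Big)'\qquad\text{and}\qquad\nabla\beta\peq\Big(\bigvee_{\tau\vDash\beta}y_\tau\Big)'.
\]
So Lemma \ref{lem:dsplit} reduces \eqref{eq:top} to $F'\vdash G'$, where $F\to G$ is a tautology of size $2^{O(n)}$. Let $H_1,\dots,H_l$ be a Frege proof of it of size $2^{O(n)}$.

By induction on $H$, both $\vdash H'\gd(\lnot H)'$ and $H'\land(\lnot H)'\vdash\nabla\bot$ have derivations of polynomial size. The rules for $\land$ and $\gd$ are unrestricted. So each instance of a Frege rule can be verified by cases on the boundedly many formulas substituted into it. This gives short derivations of $H_1'\land\dots\land H_i'\vdash H_1'\land\dots\land H_{i+1}'$. Composing them by (T1) yields $\vdash(\lnot F)'\gd G'$, and hence $F'\vdash G'$.

For \eqref{eq:level} the same argument takes place among classical formulas. Here $\tau$ ranges over the assignments to $X_{d+1}$, and we read $y_\tau$ as $\Di\delta_\tau$. The resulting implication is a tautology because \eqref{eq:level} is valid, and the formulas $\Di\delta_\tau$ and the original variables are logically independent.
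\end{proof}

\subsection{Other normal modal logics}

The proof of Theorem \ref{thm:B}(i) depends on the class of models only through the classical formula $\sigma\varepsilon_0$ and the use of disjoint unions. This lets us change the underlying modal logic. For a normal modal logic $\Lambda$, let $\vdash_\Lambda$ be any of the three systems with the members of $\Lambda$ added as axioms. For a class $\mathcal F$ of frames, let $\vDash_{\mathcal F}$ be entailment over the models on frames in $\mathcal F$.

\begin{theorem}
Let $\Lambda$ be sound and complete for a nonempty class $\mathcal F$ of frames closed under disjoint unions. Then $\Phi\vdash_\Lambda\psi$ iff $\Phi\vDash_{\mathcal F}\psi$, for finite $\Phi$. If $\Lambda$ is strongly complete for $\mathcal F$, this holds for all $\Phi$.
\end{theorem}
\begin{proof}
Every rule is sound on each model separately, which gives soundness. Suppose $\phi\vDash_{\mathcal F}\psi$, with both formulas in box form. Let $U$ be the set of types over $X_0$ realized on frames in $\mathcal F$. Then $\sigma\delta_U$ is valid on $\mathcal F$, so it belongs to $\Lambda$. By closure under disjoint unions, every subset of $U$ is realized by a state on a frame in $\mathcal F$. Hence $\delta_U\land\phi^\circ\vDash\psi^\circ$. Derive this entailment and apply $\sigma$. Lemma \ref{lem:dnf} then gives $\phi\vdash_\Lambda\psi$.

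Now let $\Lambda$ be strongly complete and suppose $\Phi\nvdash_\Lambda\psi$. By the first part, for each finite subset of $\Phi$ there is a state in a model of $\Lambda$ which supports that subset but not $\psi$. By Proposition \ref{prop:nf}, support of a formula is a first-order property of the model with a predicate for the state. So first-order compactness gives a model in which $\Lambda$ is true everywhere and a state $s$ supporting $\Phi$ but not $\psi$.

The classical theory of each $w\in s$ is $\Lambda$-consistent, so it is realized on a frame in $\mathcal F$. A disjoint union gives a state $s'$ on a frame in $\mathcal F$ that realizes exactly the same classical theories as $s$. (If $s=\emptyset$, take any frame in $\mathcal F$.) By Proposition \ref{prop:nf}, $s$ and $s'$ support the same formulas. Thus $\Phi\nvDash_{\mathcal F}\psi$.
\end{proof}

\section{Conclusion}\label{sec:concl}

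We have determined the cost of every translation provided by the expressive completeness theorems for $\ML$, $\BSML$, and $\BO$, the size of the formulas needed in each of the three deduction systems, and the size of the shortest derivations for $\BSML$. Two questions remain.

The first is the total size of derivations in the extensions. For $\BO$ our bounds differ by a factor $\log n$ in the exponent. The formulas $\kappa_k$ show that this factor cannot be removed from the test trees, but derivations need not follow test trees. For $\BG$ the bounds differ by an exponential, and Proposition \ref{prop:frege} describes the obstacles.

The second concerns the choice of rules. Our lower bounds on derivations use condition $(\dagger)$, which excludes modal formulas containing $\NE$ although they are flat. It would be sound to admit them. We do not know whether derivations for $\BSML$ still need size $2^{\Omega(n)}$ after this change.

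\begin{thebibliography}{99}

\bibitem{aloni} Aloni, M., ``Logic and conversation: the case of free choice,'' \emph{Semantics and Pragmatics}, vol.~15 (2022).

\bibitem{aay} Aloni, M., A.~Anttila, and F.~Yang, ``State-based modal logics for free choice,'' \emph{Notre Dame Journal of Formal Logic}, vol.~65 (2024). arXiv:2305.11777.

\bibitem{anttila} Anttila, A., ``Bicompleteness theorems for team logics with the dual negation,'' arXiv:2410.07067.

\bibitem{ak} Anttila, A., and S.~B. Knudstorp, ``Convex team logics,'' arXiv:2503.21850.

\bibitem{aky} Anttila, A., J.~Kontinen, and F.~Yang, ``Complexity results in team semantics: nonemptiness is not so complex,'' arXiv:2510.08122.

\bibitem{ciardelli} Ciardelli, I., \emph{Inquisitive Logic: Consequence and Inference in the Realm of Questions}, Springer, 2022.

\bibitem{cr} Cook, S.~A., and R.~A. Reckhow, ``The relative efficiency of propositional proof systems,'' \emph{Journal of Symbolic Logic}, vol.~44 (1979), pp.~36--50.

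\bibitem{dfhi} van Ditmarsch, H., J.~Fan, W.~van der Hoek, and P.~Iliev, ``Some exponential lower bounds on formula-size in modal logic,'' in \emph{Advances in Modal Logic}, vol.~10, 2014.

\bibitem{hkmv} Hella, L., A.~Kuusisto, A.~Meier, and J.~Virtema, ``Model checking and validity in propositional and modal inclusion logics,'' \emph{Journal of Logic and Computation}, vol.~29 (2019).

\bibitem{hlsv} Hella, L., K.~Luosto, K.~Sano, and J.~Virtema, ``The expressive power of modal dependence logic,'' pp.~294--312 in \emph{Advances in Modal Logic}, vol.~10, 2014.

\bibitem{hrubes} Hrube\v{s}, P., ``Lower bounds for modal logics,'' \emph{Journal of Symbolic Logic}, vol.~72 (2007), pp.~941--958.

\bibitem{kmsv} Kontinen, J., J.-S. M\"uller, H.~Schnoor, and H.~Vollmer, ``A van Benthem theorem for modal team semantics,'' pp.~277--291 in \emph{Computer Science Logic}, LIPIcs vol.~41, 2015.

\bibitem{ladner} Ladner, R.~E., ``The computational complexity of provability in systems of modal propositional logic,'' \emph{SIAM Journal on Computing}, vol.~6 (1977), pp.~467--480.

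\bibitem{luck} L\"uck, M., ``Axiomatizations of team logics,'' \emph{Annals of Pure and Applied Logic}, vol.~169 (2018).

\bibitem{lv} L\"uck, M., and M.~Vilander, ``On the succinctness of atoms of dependency,'' \emph{Logical Methods in Computer Science}, vol.~15, no.~3 (2019).

\bibitem{pra} Peterson, G., J.~Reif, and S.~Azhar, ``Lower bounds for multiplayer noncooperative games of incomplete information,'' \emph{Computers and Mathematics with Applications}, vol.~41 (2001), pp.~957--992.

\bibitem{virtema} Virtema, J., ``Complexity of validity for propositional dependence logics,'' \emph{Information and Computation}, vol.~253 (2017).

\bibitem{yv} Yang, F., and J.~V\"a\"an\"anen, ``Propositional team logics,'' \emph{Annals of Pure and Applied Logic}, vol.~168 (2017), pp.~1406--1441.

\end{thebibliography}

\end{document}
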